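\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sTr}{\operatorname{sTr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eop}{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Supersymmetric Berry Holonomy and Its Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The supersymmetric Berry index gives the determinant of the Wilczek--Zee matrix by which a cyclic adiabatic evolution acts on the vacua. We determine the whole group of these matrices for holomorphic and meromorphic supersymmetric quantum mechanics. Let the superpotential $F$ have $\mu$ nondegenerate critical points, and let the distances between its critical values be nonzero and all different. Then the loops $t(s)F$, with $t(s)$ in an arbitrarily small disc, produce every element of $SO(\mu)$. If the model is coupled to a flat line bundle whose holonomy is not contained in $\{\pm1\}$, they produce every element of $SU(\mu)$. Apart from reality, the index is therefore the only constraint on the evolution.

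As examples we treat polynomials in $n$ variables and meromorphic functions on a Riemann surface. The index is calculated for arbitrary loops, and every root of unity occurs among its values.
\end{abstract}

\section{Introduction}

A slow cyclic change of a Hamiltonian acts on a degenerate level by a unitary matrix, the Wilczek--Zee holonomy \cite{B,WZ}. Supersymmetric quantum mechanics (SQM) is a natural place to study it, because the degeneracy of the vacua survives deformation. Ilinski, Kalinin and Melezhik \cite{IKM} introduced the supersymmetric Berry index $\ind_B$ as the superdeterminant of the adiabatic evolution operator. Under a trace condition they reduced it to the vacua, and they showed that it is $\pm1$ for real Hamiltonians. They calculated it for the complex oscillator and for the loops $e^{i\theta(s)}F$ of meromorphic superpotentials. They also asked when its values are roots of unity.

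Determinants of this kind are well understood in geometry, through the holonomy theorem of Bismut and Freed \cite{BF} and the formulas for Gauss--Manin determinants \cite{SaT,BE,Sa}. Less is known about the matrix itself. Cecotti and Vafa \cite{CV91} showed that the Berry connection obeys the $tt^*$ equations and preserves a real structure; see also \cite{ST,BC}. The analytic theory was built in \cite{KL,Fan,LW}. The behaviour at large coupling was related to solitons and Stokes matrices in \cite{CFIV,CV93,D}, and exponential estimates for the metric were proved in \cite{FW}. These works bound the holonomy group from above by $O(\mu)$, where $\mu$ is the number of vacua. We know of no earlier determination of the group for general superpotentials and arbitrary $\mu$.

The difficulty is the lower bound. A generic family of degenerate Hamiltonians has full holonomy \cite{ZR}, but supersymmetric families are far from generic. Their curvature is traceless, and in symmetric examples their holonomy is Abelian. Moreover, if only the amplitude and phase of $F$ vary, the curvature at a point is a single matrix, and that matrix is not known explicitly.

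We prove that these two real parameters nevertheless give all of $SO(\mu)$, or all of $SU(\mu)$ in the presence of non-real fluxes, under an explicit condition on the critical values. We show that the holonomy algebra splits into orthogonal and unitary blocks, by following the decay rates of the curvature at large coupling. Lefschetz thimbles then show that there is one block and decide its type. The radial $tt^*$ equations, the Bessel function asymptotics and the link with vanishing cycles are ideas of \cite{CV91,CFIV,CV93,D}; we prove the forms of them that we need. The new result is Theorem \ref{main}. The index formulas that complete it are elementary counterparts of the determinant formulas cited above.

In Section 2 we describe the models and their Berry connection. In Section 3 we show that the trace condition of \cite{IKM} always holds for them and that the index is a homotopy invariant. Section 4 contains the main theorem. In Section 5 we calculate the index and the full holonomy group for both families of models. Section 6 contains concluding remarks.

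\section{Adiabatic evolution of the vacua}

We treat two families together. Each consists of a K\"ahler manifold $M$ of complex dimension $n$, a flat Hermitian line bundle $L$, a vector space $\mathcal E$ of functions, and an open set $\B\subset\mathcal E$ of superpotentials.

\medskip\noindent
{\bf (H)} $M=\C^n$ is Euclidean and $L$ is trivial. The space $\mathcal E$ consists of polynomials of degree at most $d$, where $d\ge2$. We have $F\in\B$ if the homogeneous part $F_d$ of degree $d$ has no critical point other than $0$. Put $\mu=(d-1)^n$.

\medskip\noindent
{\bf (M)} $M=M_0\setminus\{z_1,\dots,z_k\}$, where $M_0$ is a compact Riemann surface of genus $g$ and $k\ge1$. Near $z_a$ the metric is Euclidean in a holomorphic coordinate $x$ with $x(z_a)=\infty$. The bundle $L$ is arbitrary and describes Aharonov--Bohm fluxes; in \cite{IKM} it is trivial. Fix integers $d_a\ge2$. The space $\mathcal E$ consists of holomorphic functions on $M$ with poles of order at most $d_a$ at $z_a$. We have $F\in\B$ if these orders are attained. Put $N=\sum d_a$ and $\mu=2g-2+N+k$.

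\medskip
In both cases $\mu$ counts the critical points of $F$ with multiplicity. On each end, with $d=d_a$ in case (M),
\begin{equation}\label{growth}
|\dd F|\ge c|x|^{d-1},\qquad |\nabla^jF|\le C_j|x|^{d-j}.
\end{equation}

The states are square integrable $L$-valued forms, graded by the parity of their degree. Put $h=F+\bar F$, $\dd_h=e^{-h}\dd e^{h}$ and $\bar\partial_F=\bar\partial+\dd F\wedge$. By the K\"ahler identities \cite{LW}, the Hamiltonian has two forms:
\begin{equation}\label{ham}
H_F=(\bar\partial_F+\bar\partial_F^*)^2=Q^2,\qquad Q=(\dd_h+\dd_h^*)/\sqrt2 .
\end{equation}
We use three standard facts.

(i) The operator $2H_F$ is the sum of the Laplacian $\Delta$, the potential $|\dd h|^2$ and a matrix term linear in $\nabla^2h$. By (\ref{growth}) and integration by parts, its graph norm is equivalent to $\|\Delta\psi\|+\|(1+|x|)^{2d-2}\psi\|$. So $H_F$ is self-adjoint on a domain $\mathcal D$ independent of $F$ and has compact resolvent. It depends polynomially on $F,\bar F$.

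(ii) The space $\V_F=\ker H_F$ consists of $n$-forms and has dimension $\mu$. For (H) this is the theorem of Klimek and Lesniewski \cite{KL}. For (M), a zero mode of degree $0$ or $2$ has pointwise norm proportional to $e^{-h}$ or $e^h$, so it vanishes. The Witten index is unchanged if $h$ is made Morse by a compactly supported perturbation and multiplied by a large number. It is therefore the sum $-\mu$ of the indices of the zeros of $\dd h$ \cite{W}.

(iii) Let $F$ be Morse, with critical points $p_j$ and critical values $u_j$. As $r\to\infty$, the space $\V_{rF}$ has an orthonormal basis within $o(1)$ in $L^2$ of the normalized Gaussian states at the $p_j$ (\cite{W}, \cite[Ch.~11]{CFKS}). This is uniform on compact families of Morse functions. The state at $p_j$ is the product of a cut-off real Gaussian of width $r^{-1/2}$, the volume form of the negative eigenspace of $\nabla^2h(p_j)$, and a flat section of $L$.

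\medskip
Let $P$ be the projector on $\V_F$. By (i) and (ii), the spaces $\V_F\subset\mathcal D$ form a real-analytic bundle $\V$ over $\B$. In real coordinates on $\B$ put
\[
D_a=P\partial_a,\qquad \Theta_a=P(\partial_ah)P,\qquad \nabla^\pm=D\pm\Theta .
\]
Here $D$ is the Berry connection, and $\Theta$ is a one-form with Hermitian values. By the adiabatic theorem \cite{Ka}, a loop in $\B$ acts on the vacua by the holonomy $W$ of $D$. Only the gap above zero is needed for this. The following lemma is the usual Gauss--Manin description of the vacua, as in \cite{CV91,BL}.

\begin{lemma}\label{flat}
The connection $\nabla^+$ is flat. Let $\omega,\omega'$ be fixed closed $L$-valued $n$-forms. Wherever $e^{-h}\omega$ is a smooth $L^2$-valued function of the parameters, $P(e^{-h}\omega)$ is $\nabla^+$-parallel. In the same way $P(e^{h}{*\omega'})$ is $\nabla^-$-parallel. Where both are defined,
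\begin{equation}\label{pair}
\langle P(e^{h}{*\omega'}),P(e^{-h}\omega)\rangle=\pm\int_M\overline{\omega'}\wedge\omega ,
\end{equation}
with a sign depending only on $n$.
\end{lemma}

{\it Proof.} The Hodge decomposition gives
\begin{equation}\label{hodge}
\langle\chi,\psi\rangle=\langle P\chi,P\psi\rangle
\quad\text{if }\chi,\psi\in L^2,\ \dd_h^*\chi=0,\ \dd_h\psi=0 .
\end{equation}
This proves (\ref{pair}). Put $\partial_a^\pm=\partial_a\pm\partial_ah$. The operators $\partial^+_a$ commute with each other and with $\dd_h$, while $\partial_a^-$ commutes with $\dd_h^*$. For smooth sections $\phi,\psi$ of $\V$, the forms $\partial^-_b\phi$ and $\partial_a^+\psi$ lie in $L^2$ by (i), since $d\le2d-2$.

Differentiate the identity $\langle\phi,\partial^+_a\psi\rangle=\langle\phi,\nabla^+_a\psi\rangle$. By (\ref{hodge}) we have $\langle\partial_b^-\phi,\partial_a^+\psi\rangle=\langle\nabla_b^-\phi,\nabla_a^+\psi\rangle$, so what remains is
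\[
\langle\phi,\nabla^+_b\nabla^+_a\psi\rangle=\langle\phi,\partial^+_b\partial^+_a\psi\rangle .
\]
The right side is symmetric in $a,b$, so $\nabla^+$ is flat. Finally, for $\psi=P(e^{-h}\omega)$,
\[
\partial_a\langle\phi,\psi\rangle=\langle\partial_a^-\phi,e^{-h}\omega\rangle=\langle\nabla_a^-\phi,\psi\rangle ,
\]
which says that $\nabla^+\psi=0$. The proof for $\omega'$ is the same. \eop

\section{Cancellation of the superpartners' phases}

In \cite{IKM} the index is reduced to the vacua under the condition that the regularized integral of $\sTr(H^{-1}[\dot Q,Q])$ vanishes. For our models this holds level by level.

\begin{theorem}\label{index}
Along any smooth path in $\B$, we have $\sTr([\dot Q,Q]\Pi)=0$ for every eigenprojector $\Pi$ of $H$. The curvature of $D$ is traceless. Hence $\det W$ depends only on the homotopy class of the loop. It equals the phase of the determinant of the monodromy of $\nabla^+$.
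\end{theorem}

{\it Proof.} The odd operator $Q'=(\dd_h-\dd_h^*)/\sqrt2$ anticommutes with $Q$, and $\dot Q=[Q',\dot h]$. Both $Q$ and $Q'$ preserve the finite-dimensional range of $\Pi$. On this range, with $\eta=\Pi\dot h\Pi$,
\[
\sTr([\dot Q,Q]\Pi)=2\sTr([Q',\eta]Q)=-2\sTr\bigl(\eta(QQ'+Q'Q)\bigr)=0 .
\]
The anti-Hermitian part of $(\nabla^+)^2=0$ is $D^2=-\Theta\wedge\Theta$, which has trace zero. The connections induced by $\nabla^+$ and $D$ on $\det\V$ differ by the real form $\Tr\Theta$. So their holonomies have the same phase. \eop

By \cite[Theorem 3]{IKM} it follows that
\begin{equation}\label{defind}
\ind_B=(\det W)^{(-1)^n}
\end{equation}
whenever the excited levels satisfy the adiabatic assumptions of that paper. We take (\ref{defind}) as the definition for all loops.

\section{Holonomy of the cyclic adiabatic evolution}

{\bf Definition 1.} A superpotential $F\in\B$ is \emph{non-resonant} if it is Morse and the masses $m_{ij}=2|u_i-u_j|$, $i<j$, are nonzero and pairwise different.

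\medskip
If the holonomy of $L$ lies in $\{\pm1\}$, we call $L$ \emph{real}. Complex conjugation then commutes with every $H_F$, so $W$ is orthogonal. Put $G=O(\mu)$ if $L$ is real and $G=U(\mu)$ otherwise. Let $G_1$ be its subgroup of determinant one, that is, $SO(\mu)$ or $SU(\mu)$.

\begin{theorem}\label{main}
Assume $d\ge3$ in case (H) and $N\ge3$ in case (M). Let $F$ be non-resonant and let $\Omega\subset\C\setminus\{0\}$ be any open disc. The holonomies $W$ of the piecewise smooth loops $t(s)F$, with $t(s)\in\Omega$ and a fixed base point, form exactly the group $G_1$.
\end{theorem}

{\it Proof.} We first choose a frame for the family $tF$, $t=re^{i\theta}$. Let $A$ multiply $(p,q)$-forms by $(p-q)/2$. Then $e^{i\theta A}\bar\partial_Fe^{-i\theta A}=e^{-i\theta/2}\bar\partial_{e^{i\theta}F}$, and so
\[
H_{e^{i\theta}F}=e^{i\theta A}H_Fe^{-i\theta A}.
\]
Take an orthonormal $D$-parallel frame $e_j(r)$ along $t>0$. Extend it to the universal cover of $\C\setminus\{0\}$ as $e^{i\theta A}e_j(r)$. In this frame
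\begin{equation}\label{frame}
D=\dd+i\cQ(r)\,\dd\theta,\qquad \Theta=\Phi(r)\,\dd t+\Phi(r)^*\dd\bar t,
\end{equation}
where $\cQ_{ij}=\langle e_i,Ae_j\rangle$ and $\Phi_{ij}=\langle e_i,Fe_j\rangle$. The Hermitian matrix $\cQ$ is the index of \cite{CFIV}. On matrices we use the Hilbert--Schmidt product and the nonnegative operator
\[
\cL_\Phi=2(\ad\Phi^*\ad\Phi+\ad\Phi\,\ad\Phi^*).
\]

\begin{lemma}\label{radial}
The matrices in (\ref{frame}) are real-analytic and satisfy
\begin{equation}\label{tt}
\cQ'=2r[\Phi,\Phi^*],\qquad r\Phi'=[\cQ,\Phi],\qquad \cQ''-\cQ'/r=\cL_\Phi\cQ .
\end{equation}
The frame can be chosen so that $\cQ$, $\cQ'$ and $\Phi-\Phi_\infty$ are $O(e^{-\gamma r})$ for some $\gamma>0$, where $\Phi_\infty=\operatorname{diag}(u_1,\dots,u_\mu)$.
\end{lemma}

{\it Proof.} The operators
\[
\nabla^+_r=\partial_r+e^{i\theta}\Phi+e^{-i\theta}\Phi^*,\qquad
\nabla^+_\theta=\partial_\theta+i\cQ+ir(e^{i\theta}\Phi-e^{-i\theta}\Phi^*)
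\]
commute by Lemma \ref{flat}. The coefficients of $1$ and $e^{i\theta}$ in their commutator give the first two equations. These imply analyticity, and differentiating $\cQ'/r$ gives the third equation.

Consider the basis of (iii). Complex conjugation reverses the sign of $A$, so $A$ has zero mean in each Gaussian state. For a unit vacuum $\psi$, the identity $\langle\psi,H_{rF}\psi\rangle=0$ and (\ref{growth}) give $\int|\dd h|^2|\psi|^2=O(1/r)$. Away from the critical points $|F|\le C|\dd h|^2$, so that region contributes $o(1)$ to $\Phi$. In this basis, therefore, $\cQ=o(1)$ and $\Phi=\operatorname{diag}(u_j)+o(1)$.

By (\ref{tt}), the spectrum of $\Phi$ and the numbers $\Tr(\cQ\Phi^l)$ do not depend on $r$. So the spectrum is $\{u_j\}$ and $\Tr(\cQ\Phi^l)=0$. Since the $u_j$ are distinct, the diagonal part of $\cQ$ in the same basis is $o(|\cQ|)$. For the matrix units $E_{ij}$ we have
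\begin{equation}\label{mass}
\cL_{\operatorname{diag}(u)}E_{ij}=m_{ij}^2E_{ij},\qquad m_{ij}=2|u_i-u_j| .
\end{equation}
Hence $\langle\cQ,\cL_\Phi\cQ\rangle\ge m^2|\cQ|^2$ for some $m>0$ and all large $r$. The function $y=|\cQ|^2$ tends to zero and satisfies $y''-y'/r\ge2m^2y$. The function $e^{-mr}$ satisfies the opposite inequality for $r\ge1/m$. The maximum principle gives $y=O(e^{-mr})$.

By (\ref{tt}), $\Phi$ now converges exponentially in the parallel frame. Its limit is normal with eigenvalues $u_j$, and a constant change of frame makes it diagonal. The first equation of (\ref{tt}) gives the decay of $\cQ'$. \eop

Let $\hh$ be the real Lie algebra generated by all $i\cQ(r)$, $r>0$. Radial transport is trivial in our frame, and the curvature is $i\cQ'(r)\,\dd r\wedge\dd\theta$. So the holonomy algebra of $\Omega$ contains $i\cQ'(r)$ for $r$ in an interval. By analyticity it contains $i\cQ'(r)$ for all $r$, and then also $i\cQ(r)=-i\int_r^\infty\cQ'$. Thus it contains $\hh$. The holonomy group of $\Omega$ is a connected Lie subgroup of $G$ \cite[Ch.~II]{KN}, and it lies in $G_1$ by Theorem \ref{index}. It remains to show that $\hh$ is the Lie algebra of $G_1$.

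\begin{lemma}\label{blocks}
After a change of the phases of the $e_j$, there is a partition of $\{1,\dots,\mu\}$ into blocks $I$ such that $\hh=\bigoplus\hh_I$, with each $\hh_I$ equal to $\so(I)$ or $\su(I)$. The matrix $\Phi(r)$ is block diagonal, and it is symmetric on the blocks of type $\so$.
\end{lemma}

{\it Proof.} Call a matrix $aE_{ij}-\bar aE_{ji}$, with $i\ne j$ and $a\ne0$, \emph{elementary}. Let $\kk$ be generated by the elementary matrices that lie in $\hh$. Join $i$ to $j$ when there is such a matrix, and let the blocks be the components of this graph. Choose the phases so that the coefficients $a$ are real along a spanning tree of each block. Taking commutators, we get $\kk=\bigoplus\kk_I$ with $\so(I)\subset\kk_I\subset\su(I)$. For $|I|\ge2$ the complement of $\so(I)$ in $\su(I)$ is an irreducible real $\so(I)$-module. So $\kk_I$ is one of these two algebras.

Let $\mm$ be the space of complex block diagonal matrices that are symmetric on the blocks of type $\so$. Then
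\[
\Phi_\infty\in\mm=\mm^*,\qquad [\kk^\C,\mm]\subset\mm,\qquad[\mm,\mm]\subset\kk^\C .
\]
For $\Psi\in\mm$, the self-adjoint operator $\cL_\Psi$ therefore preserves $\kk^\C$ and its orthogonal complement. Write
\[
\cQ=\cQ_0+X,\quad \Phi=\Phi_0+Y,\qquad \cQ_0\in\kk^\C,\ X\perp\kk^\C,\ \Phi_0\in\mm,\ Y\perp\mm .
\]
Note that $iX(r)\in\hh$, because $i\cQ\in\hh$ and $i\cQ_0\in\kk$. We must prove that $X=Y=0$.

In the equation for $\Phi'$, the term $[\cQ_0,\Phi_0]$ has no component orthogonal to $\mm$. In the equation for $\cQ''$, we have $\cL_\Phi\cQ=\cL_{\Phi_0}\cQ_0+\cL_{\Phi_0}X+O(|Y||\cQ|)$, and the first term lies in $\kk^\C$. By Lemma \ref{radial} we obtain, for $r\ge1$,
\begin{align}
|Y'|&\le C\bigl(|X|+e^{-\gamma r}|Y|\bigr),\label{Y}\\
|X''-X'/r-\cL_{\Phi_\infty}X|&\le Ce^{-\gamma r}\bigl(|X|+|Y|\bigr).\label{X}
\end{align}
Suppose that $Z=(X,X',Y)$ is not identically zero on $[1,\infty)$. Since $|Z'|\le C|Z|$, we have $|Z|\ge ce^{-Cr}$. Also $Z=O(e^{-\gamma r})$. So the number
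\[
b_0=\sup\{b:\ Z=O(e^{-br})\}
\]
is positive and finite. Choose $b\in(b_0,b_0+\gamma)$ different from all the masses. The right side of (\ref{X}) is $O(e^{-b'r})$ for some $b'>b$.

Split (\ref{X}) into the eigenspaces of $\cL_{\Phi_\infty}$. For an eigenvalue $m^2>0$, the homogeneous solutions are the Bessel functions $rK_1(mr)$ and $rI_1(mr)$. For the eigenvalue $0$ they are $1$ and $r^2$. Variation of constants gives a particular solution that is $O(e^{-br})$ together with its derivative. Since $X\to0$, we conclude that
\[
X=\sum_{0<m<b}rK_1(mr)\,v_m+O(e^{-br}),\qquad \cL_{\Phi_\infty}v_m=m^2v_m ,
\]
and that this expansion may be differentiated once.

If all $v_m$ vanished, then $X$ and $X'$ would be $O(e^{-br})$. Integrating (\ref{Y}) from infinity would give the same bound for $Y$, contrary to $b>b_0$. So there is a least $m$ with $v_m\neq0$, and
\[
iv_m=\lim_{r\to\infty}\frac{iX(r)}{rK_1(mr)}
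\]
lies in $\hh$ and is orthogonal to $\kk$. By (\ref{mass}) and non-resonance, the eigenspace of $m^2$ is spanned by $E_{ij}$ and $E_{ji}$ for a single pair $i,j$. Thus $iv_m$ is elementary and belongs to $\kk$, a contradiction. Hence $Z=0$ for $r\ge1$, and for all $r$ by analyticity. \eop

We now turn to the topology of $F$. Fix $\alpha$ such that no difference $u_i-u_j$ is parallel to $e^{i\alpha}$. The gradient flow of $\re(e^{-i\alpha}F)$ moves the value of $F$ in the direction $e^{i\alpha}$. The unstable manifold of $p_j$ is the Lefschetz thimble $\Gamma_j^\alpha\cong\mathbb R^n$, which $F$ maps properly onto the ray $u_j+e^{i\alpha}[0,\infty)$. We give it an orientation, and the flat section of $L$ that extends a chosen unit vector $\ell_j\in L_{p_j}$.

The intersection of $\Gamma_j^\alpha$ with a fibre of $F$ is the vanishing cycle $\delta_j$. Move all these cycles to one fibre through a half-plane $\re(e^{-i\alpha}w)>R$ that contains no critical values. Let $\delta_i\cdot\delta_j$ be their intersection numbers there, the coefficients being paired by the Hermitian metric of $L$.

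\begin{lemma}\label{thimble}
Let $T$ be a field of maps of the fibres of $\V$ over the universal cover of $\C\setminus\{0\}$, commuting with $D$ and $\Theta$.
\begin{enumerate}
\item If $T$ is an orthogonal projector other than $0$ and $1$, the cycles $\delta_j$ split into two nonempty sets with zero mutual intersection numbers.
\item If $T$ is an antiunitary involution, the $\ell_j$ can be chosen so that all $\delta_i\cdot\delta_j$ are real.
\end{enumerate}
\end{lemma}

{\it Proof.} We first construct parallel sections from the thimbles. Let $v$ be the gradient field above, normalized by $\dd F(v)=e^{i\alpha}$. By (\ref{growth}), $v$ and $\nabla v$ are bounded outside any neighbourhood of the critical points.

Fix a small $\varepsilon>0$. Take a Thom form of $\Gamma_j^\alpha$ in a thin tube around a compact part of it, and extend the form by the flow of $v$. Multiplying by the flat section, we get a closed $L$-valued $n$-form $\omega_j^\alpha$ dual to $\Gamma^\alpha_j$. The image of its support under $F$ lies within $\varepsilon$ of the ray. By the bounds on $v$, the part of the support where $|F-u_j|\le\sigma$ is within distance $C(1+\sigma)$ of $p_j$, and there $|\omega_j^\alpha|\le Ce^{C\sigma}$.

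Let $\Pi_\alpha=\{t:\re(te^{i\alpha})>C'\}$ with $C'$ large, and write $h_t=2\re(tF)$. Lemma \ref{flat} gives parallel sections
\[
\psi_j^\alpha=P(e^{-h_t}\omega_j^\alpha)\ \text{ on }\Pi_\alpha,\qquad
\chi_j^\alpha=P(e^{h_t}{*\omega_j^\alpha})\ \text{ on }\Pi_{\alpha+\pi}
\]
of $\nabla^+$ and $\nabla^-$ respectively. Since $P$ does not increase norms, for $|t|=1$, $\re(te^{i\alpha})>0$ and $r\to\infty$ we have
\begin{equation}\label{norms}
\|\psi_j^\alpha(rt)\|=O\bigl(e^{-2r(\re tu_j-\varepsilon)}\bigr),\qquad
\|\chi_i^{\alpha+\pi}(rt)\|=O\bigl(e^{2r(\re tu_i+\varepsilon)}\bigr).
\end{equation}
For the pairs of Thom forms used below, the supports have compact intersection. So (\ref{pair}) gives the intersection number of the two thimbles, up to sign. The thimbles $\Gamma_i^{\alpha+\pi}$ and $\Gamma_j^\alpha$ are disjoint for $i\ne j$. For $i=j$ they meet transversally at $p_j$ only. By (ii), the $\psi_j^\alpha$ and the $\chi_j^{\alpha+\pi}$ are therefore dual bases, up to signs.

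Next we show that $T$ is diagonal in these bases. It commutes with $\nabla^+$, so $\langle\chi_i^{\alpha+\pi},T\psi_j^\alpha\rangle$ is constant on $\Pi_\alpha$. For $i\ne j$ there is a unit $t$ with $\re(te^{i\alpha})>0$ and $\re t(u_j-u_i)>0$. Only finitely many such $t$ are needed, so we may assume that $\re t(u_j-u_i)>2\varepsilon$. Since $T$ is bounded, (\ref{norms}) shows that the constant is zero. Hence $T\psi_j^\alpha=\lambda_j\psi_j^\alpha$.

Let $\beta>\alpha$ be close to $\alpha$. The same argument, with $\nabla^-$ on $\Pi_{\beta+\pi}$, gives $T\chi_j^\beta=\lambda_j'\chi_j^\beta$. The half-planes $\Pi_\alpha$ and $\Pi_{\beta+\pi}$ overlap, and we lift their union to the universal cover. On the overlap put
\[
S_{ij}=\langle\chi_i^\beta,\psi_j^\alpha\rangle=\pm\,\Gamma_i^\beta\cdot\Gamma_j^\alpha .
\]
The thimbles $\Gamma_j^\beta$ and $\Gamma_j^\alpha$ meet only at $p_j$. In suitable linear coordinates their tangent spaces are $e^{i\beta/2}\mathbb R^n$ and $e^{i\alpha/2}\mathbb R^n$. So $S_{jj}=\pm1$. For $i\ne j$, exactly one of the ordered pairs $(i,j)$ and $(j,i)$ has crossing rays, and the crossing lies in the half-plane $\re(e^{-i\alpha}w)>R$. If this pair is $(i,j)$, the thimbles meet only in the fibre over the crossing, and $S_{ij}=\pm\,\delta_i\cdot\delta_j$.

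If $T$ is a projector, the $\lambda_j$ take both values $0$ and $1$, and $\lambda_i'S_{ij}=\lambda_jS_{ij}$. The diagonal entries give $\lambda'=\lambda$. So $\delta_i\cdot\delta_j=0$ whenever $\lambda_i\ne\lambda_j$.

If $T$ is an antiunitary involution, then $|\lambda_j|=1$, and we change the phases of the $\ell_j$ to make $\lambda_j=1$. Now $\overline{S_{ij}}=\langle T\chi_i^\beta,T\psi_j^\alpha\rangle=\overline{\lambda_i'}S_{ij}$. The diagonal entries give $\lambda_i'=1$, so $S$ is real. \eop

We return to the proof of Theorem \ref{main}. Suppose that Lemma \ref{blocks} gives more than one block. By (\ref{frame}), the projector on one block commutes with $D$ and $\Theta$. So the splitting of Lemma \ref{thimble}(1) occurs, and we show that this is impossible.

In case (H) with $n\ge2$, the polynomial $\epsilon^dF(x/\epsilon)$ with small $\epsilon$ is a Morsification of the isolated singularity $F_d$. The $\delta_j$ give a distinguished basis of its vanishing cycles. By the theorem of Lazzeri and Gabrielov \cite{La,Ga}, the graph of nonzero intersection numbers of such a basis is connected. Case (H) with $n=1$ is a part of case (M).

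In case (M), $F:M\to\C$ is a branched covering of degree $N$. Continue the rays to a common point $w$ in the half-plane. They form a tree that contains all critical values, so $M$ retracts onto the preimage of this tree. It retracts further onto a connected graph whose $N$ vertices are the points of $F^{-1}(w)$ and whose $\mu$ edges are the thimbles. If edge $j$ has ends $x\ne y$, then
\[
\delta_j=\xi_{j,x}+\xi_{j,y}\in\bigoplus_{z\in F^{-1}(w)}L_z .
\]
Here $\xi_{j,x}\in L_x$ is a unit vector, and $-\xi_{j,y}$ is its transport along the edge. The intersection number is the Hermitian product in this sum. It has modulus one for two edges with exactly one common vertex. Since the graph is connected and $N\ge3$, any two edges are linked by a chain of such pairs. So no splitting exists.

Thus $\hh$ is $\so(\mu)$ or $\su(\mu)$. If $L$ is real, then $\hh$ lies in the Lie algebra of $G_1=SO(\mu)$, and we are done. It remains to show that $\hh=\so(\mu)$ forces $L$ to be real. We may assume that we are in case (M).

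If $\hh=\so(\mu)$, then $i\cQ$ is real and $\Phi$ is symmetric. By (\ref{frame}), complex conjugation in our frame commutes with $D$ and $\Theta$. By Lemma \ref{thimble}(2), we may assume that all $\delta_i\cdot\delta_j$ are real. Then $\xi_{i,x}=\pm\xi_{j,x}$ for two edges whose only common vertex is $x$. It follows that all $\xi_{j,x}$ agree up to sign at any vertex with at least two different neighbours.

Suppose that $x$ has just one neighbour $y$. Then $y$ has at least two, because $N\ge3$. For two edges $i,j$ at $x$ we get $\delta_i\cdot\delta_j=\langle\xi_{i,x},\xi_{j,x}\rangle\pm1$, and again $\xi_{i,x}=\pm\xi_{j,x}$. So each $L_x$ contains a distinguished real line, and transport along every edge preserves these lines. The holonomy of $L$ lies in $\{\pm1\}$. This proves Theorem \ref{main}. \eop

{\bf Corollary 2.1.} {\it Let a connected submanifold of $\B$ contain a disc $\{tF:t\in\Omega\}$ as in Theorem \ref{main}. Let $\Lambda\subset U(1)$ be the group of Berry indices of its loops. Then its holonomy group is
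\[
\{W\in G:\ \det W\in\Lambda\}.
\]}
Indeed, the group lies in $G$ and contains $G_1$. By (\ref{defind}), its determinants form $\Lambda$.

\medskip
{\bf Note 2.1.} The non-resonance condition cannot simply be dropped. Take $F=x^d-dx$ with $d\ge4$, the Toda example of \cite{CV91}. Let $\zeta=e^{2\pi i/(d-1)}$, so that $F(\zeta x)=\zeta F(x)$. The rotation of $x$ by $\zeta$, combined with a suitable $e^{i\theta A}$, commutes with every $H_{tF}$ and conjugates $\Phi$ to $\zeta\Phi$. It permutes the $d-1$ eigenlines of $\Phi$ cyclically, so its spectrum on the vacua is simple. The holonomy of the family $tF$ commutes with it and is therefore Abelian.

\section{Examples}

We now take all of $\B$ as the parameter space. To apply Corollary 2.1 we need a non-resonant superpotential and the group $\Lambda$.

\begin{lemma}\label{generic}
Non-resonant superpotentials are dense in $\B$ if $d\ge3$ in case (H), and if $N\ge2g+3$ in case (M).
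\end{lemma}

{\it Proof.} The elements of $\mathcal E$ take arbitrary values at any four distinct points. In case (M) this follows from the Riemann--Roch theorem, which also shows that they take arbitrary $2$-jets at any point. Morse functions are dense. In case (H) this is Sard's theorem, applied by adding linear terms. In case (M), a degenerate critical point at a given place imposes two independent conditions, and the place varies on a curve.

Near a Morse function the $u_j$ are holomorphic on $\mathcal E$, and the derivative of $u_j$ in the direction $f$ is $f(p_j)$. So any four or fewer of them belong to a local coordinate system. Each equation $m_{ij}=0$, and each equality of two masses, therefore defines a nowhere dense closed set. \eop

\subsection{Holomorphic quantum mechanics on $\C^n$}

Here $\B$ is the complement of the irreducible hypersurface $\operatorname{Disc}F_d=0$ \cite[Ch.~1]{GKZ}. Let $w$ be the winding number of $\operatorname{Disc}F_d$ along a loop.

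\begin{proposition}
For every loop in $\B$,
\[
\ind_B=(-1)^{(nd+1)w}.
\]
For $d\ge3$, the holonomy group of $\B$ is $O(\mu)$ if $nd$ is even and $SO(\mu)$ if $nd$ is odd.
\end{proposition}

{\it Proof.} The index is $-1$ exactly when the bundle of real vacua is not orientable over the loop. Suppose first that the loop consists of Morse functions. By Theorem \ref{index} we may multiply it by a large $r$. By (iii), the bundle is then the sum, over the critical points, of the top exterior powers of the negative eigenspaces of $\nabla^2h$.

If $\xi$ is the matrix of a basis of such an eigenspace, then $(-1)^n(\det\xi)^2\det F''$ is positive. One sees this in unitary coordinates in which $F''$ is positive diagonal and the eigenspace is $i\mathbb R^n$. So the orientation reverses when $\det F''$ winds an odd number of times. Hence
\begin{equation}\label{morse}
\ind_B=\operatorname{sgn}(\sigma)\,(-1)^\nu ,
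\end{equation}
where $\sigma$ is the permutation of the critical points and $\nu$ is the winding number of $\prod_j\det F''(p_j)$.

The group $H_1(\B)$ is $\mathbb Z$, identified by $w$, so one loop with $w=1$ suffices. A generic form $f$ on the discriminant has a single singular point in $\mathbb P^{n-1}$, an ordinary node, which we place at $(1,0,\dots,0)$. For $n=1$ take $f=0$. Let $c$ be a regular value of the map $x\mapsto(\partial_1f,\dots,\partial_nf)$ with $c_1\ne0$, and put
\[
F_\epsilon=f+\epsilon x_1^d-\sum c_ix_i .
\]
A small circle around $\epsilon=0$ has $w=1$ \cite[Ch.~1]{GKZ}. The critical points that stay bounded as $\epsilon\to0$ have nondegenerate limits, and they contribute nothing to (\ref{morse}). The others go to infinity in the direction of the node.

For these points write $x=x_1(1,y)$ and $\tau=x_1^{1-d}$. The function $f(1,y)$ has a nondegenerate critical point at $y=0$, with value $0$. The equations for the critical points are
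\[
\partial_yf(1,y)=\tau(c_2,\dots,c_n),\qquad d\epsilon+O(|y|^2)=\tau c_1 .
\]
They have a unique small solution, holomorphic in $\epsilon$, with $\tau=d\epsilon/c_1+O(\epsilon^2)$ and $y=O(\epsilon)$. It gives $d-1$ critical points, which the loop permutes cyclically. So $\operatorname{sgn}(\sigma)=(-1)^d$.

At each of these points, $\det F_\epsilon''=x_1^{n(d-2)}(c'\epsilon+O(\epsilon^2))$ with $c'\ne0$. The product of the $d-1$ values of $x_1$ is $\pm\tau^{-1}$. Hence $\nu=d-1-n(d-2)$, and (\ref{morse}) equals $(-1)^{nd+1}$. The holonomy group follows from Lemma \ref{generic} and Corollary 2.1. \eop

The case $n=1$, $d=2$ is Proposition 1 of \cite{IKM}.

\subsection{Meromorphic quantum mechanics on a Riemann surface}

Write $F=c_ax^{d_a}+\dots$ near $z_a$, and let $w_a$ be the winding number of $c_a$ along a loop. Let $\rho_a$ be the holonomy of $L$ along a small positively oriented circle around $z_a$.

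\begin{proposition}
For every loop in $\B$,
\[
\ind_B=\prod_{a=1}^k\bigl((-1)^{d_a-1}\rho_a^{-1}\bigr)^{w_a}.
\]
For $N\ge2g+3$, the holonomy group of $\B$ is $\{W\in G:\det W\in\Lambda\}$, where $\Lambda$ is generated by the numbers $(-1)^{d_a-1}\rho_a$.
\end{proposition}

{\it Proof.} Add a circle at infinity to each end of $M$, obtaining a compact surface $\bar M$. Let $J_F\subset\partial\bar M$ consist of the $N$ closed arcs on which $\re(c_ax^{d_a})\le0$. The space $H^1(\bar M,J_F;L)$ has dimension $N-\chi(M)=\mu$. It is dual to $H^1(\bar M,J_{-F};L)$.

Represent the classes of these two spaces by smooth closed forms $\omega,\omega'$ on $\bar M$ that vanish near $J_F$ and $J_{-F}$ respectively. Then $e^{-h}\omega$ and $e^h{*\omega'}$ decay rapidly, for $F$ and for all nearby superpotentials. By (\ref{pair}) and (ii), dual bases of classes give bases of $\V_F$, and $P(e^{-h}\omega)$ depends only on the class of $\omega$. By Lemma \ref{flat}, this identifies the local system $H^1(\bar M,J_F;L)$ with $(\V,\nabla^+)$. There is an exact sequence
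\[
0\to H^0(\bar M;L)\to H^0(J_F;L)\to H^1(\bar M,J_F;L)\to H^1(\bar M;L)\to0 .
\]
The monodromy is trivial on the two outer terms, so its determinant may be calculated on $H^0(J_F;L)$.

When $c_a$ winds once, the $d_a$ arcs at $z_a$ each move one place in the positive direction around $z_a$. The monodromy on their flat sections is a weighted cyclic permutation whose $d_a$-th power is $\rho_a$. Its determinant is $(-1)^{d_a-1}\rho_a$. Theorem \ref{index} and (\ref{defind}) now give the formula.

For $N\ge2g+3$, the Riemann--Roch theorem shows that the equations $c_a=0$ define $k$ different hyperplanes in $\mathcal E$. Small loops around them generate all integer vectors $(w_a)$. Lemma \ref{generic} and Corollary 2.1 complete the proof. \eop

Proposition 2 of \cite{IKM} is the case in which $L$ is trivial and the loop is $e^{i\theta(s)}F$, so that all $w_a$ are equal.

The formula also answers the question of \cite{IKM} about roots of unity for these models. For $N\ge2g+3$, all values of the index are roots of unity if and only if all $\rho_a$ are. For example, take two poles of order three on the sphere, with $\rho_1=\rho_2^{-1}=e^{2\pi i/m}$ and $m\ge3$. Then $\mu=6$, the index takes every $m$-th root of unity as a value, and the holonomy group is
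\[
\{W\in U(6):\ (\det W)^m=1\}.
\]

\section{Concluding remarks}

The holonomy of the vacua has a topological part and a continuous part. The topological part is the Berry index, which is fixed by winding numbers and by the fluxes at the poles. The continuous part is all of $SO(\mu)$ or $SU(\mu)$, and for a non-resonant superpotential it is reached by varying the amplitude and phase alone. Fluxes through the handles of a surface do not affect the index, but they can enlarge this group from $SO(\mu)$ to $SU(\mu)$.

Several questions remain. We have not classified the holonomy of the families $tF$ with resonant masses; Note 2.1 shows that the answer depends on their symmetries. Theorem \ref{main} gives no bound on the length of the loop needed for a prescribed matrix. Finally, the functional integral representation of the index proposed in \cite{IKM} is not addressed here.

\end{document}
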